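\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathbf H}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\BB}{\mathbf B}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The Artin--Schreier correspondence for symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic reflection algebra $H_{1,c}$, in odd characteristic $p$ not dividing the order of the group, is compared with the Frobenius-twisted algebra at $t=0$ whose parameter is an explicit Artin--Schreier transform of $c$. The two algebras have the same centre, and the same number of simple modules with each central character. Away from finitely many explicit hyperplanes of parameters, the first is locally a matrix algebra over the second. For large $p$ they are locally derived equivalent at every parameter. It follows that localizable primes lie over the Azumaya locus, as Brown and Changtong expected.
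\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{setting}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $(V,\omega)$ be a symplectic $k$-space of dimension $2n$. Let $\Gamma\subset\mathrm{Sp}(V)$ be a finite group of order prime to $p$, generated by its set $\mathcal S$ of symplectic reflections. Write $\cc$ for the space of conjugation-invariant functions $\mathcal S\to k$, and $r$ for its dimension. For $t\in k$ and $c\in\cc$, the algebra $H_{t,c}$ of \cite{EG} is the quotient of $T(V)*\Gamma$ by the relations
\[
[u,v]=t\,\omega(u,v)-\sum_{s\in\mathcal S}c(s)\,\omega_s(u,v)\,s\qquad(u,v\in V).
\]
Here $\omega_s$ is the pull-back of $\omega$ under the projection to $\mathrm{im}(1-s)$ along $V^s$. Up to scaling, $t$ is $0$ or $1$, and in both cases the algebra is finite over its centre. At $t=0$ the basic theory is the same as over $\mathbb C$. At $t=1$, the case studied by Brown and Changtong \cite{BC}, it depends on the arithmetic of $c$. We show that the second case is governed by the first.

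\subsection{}\label{data}
Let $V^{(1)}=\{v^p:v\in V\}\subset S(V)$, with the form $\omega^{(1)}(u^p,v^p)=\omega(u,v)^p$. For $\gamma\in\cc$ put
\[
B_\gamma=H_{0,\gamma}(V^{(1)},\omega^{(1)},\Gamma).
\]
Define $c^{[p]}\in\cc$ by $c^{[p]}(s^p)=c(s)^p$. The set $\Pi=\{c:c^{[p]}=c\}$ is an $\Fp$-form of $\cc$. The \emph{Artin--Schreier transform} of $c$ is
\[
\wp(c)=\nu\cdot(c^{[p]}-c),\qquad \nu(s)=(\tr_V(s)-2n)^{(p-1)/2}\in k^\times .
\]
If every reflection is an involution, then $\wp(c)=\pm(c^p-c)$.

Call $c$ \emph{resonant} if $\sum_s c(s)\chi(s)=1$ for some virtual character $\chi$ of $k\Gamma$. The linear forms occurring here make up the $\Fp$-dual of $\Pi$. So, if $c_1,\dots,c_r$ are the coordinates given by a basis of $\Pi$, resonance means that $1\in\sum_i\Fp c_i$. The resonant parameters form a union of $p^r-1$ affine hyperplanes, none passing through $0$.

Let $A$ be the Weyl algebra of $V$, and let $L$ be its simple module on which all $v^p$ act as zero. Then $\dim L=p^n$. The map $\mathrm{SL}(L)\to\mathrm{PGL}(L)$ is bijective on $k$-points, so the action of $\Gamma$ on $\End_k(L)$ comes from a unique representation $\rho:\Gamma\to\mathrm{SL}(L)$.

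\subsection{}\label{main}
Our main result is as follows. Hats denote $\mm$-adic completions, and $V^{(1)}$ has filtration degree $p$.

\begin{thrm}
Let $c\in\cc$.
\begin{enumerate}
\item There is an isomorphism of filtered algebras $Z(H_{1,c})\cong Z(B_{\wp(c)})$ which induces the identity on $S(V^{(1)})^\Gamma$. Denote this common centre by $Z_c$.
\item Over each prime of $Z_c$ lie equally many primes of $H_{1,c}$ and of $B_{\wp(c)}$. In particular, the two algebras have the same number of simple modules with any given central character.
\item If $c$ is not resonant, then for every maximal ideal $\mm$ of $Z_c$ there is an isomorphism of $\widehat Z_c$-algebras
\[
\widehat H_{1,c}\cong\End_k(L)\otimes\widehat B_{\wp(c)}
\]
sending $g\in\Gamma$ to $\rho(g)\otimes g$. Thus the simple $H_{1,c}$-modules are the modules $L\otimes M$, where $M$ is a simple $B_{\wp(c)}$-module.
\item There is a number $p_0$, depending only on $n$ and $|\Gamma|$, such that for $p>p_0$, for every $c$ and every $\mm$, the algebras $\widehat H_{1,c}$ and $\widehat B_{\wp(c)}$ are derived equivalent.
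\end{enumerate}
\end{thrm}

Some hypothesis is needed in (iii): for $n=1$, $\Gamma=\{\pm1\}$ and $c=1$, the algebra $H_{1,c}$ has a one-dimensional module.

\begin{cor}
\begin{enumerate}
\item If $c\in\Pi$, then $Z_c\cong S(V^{(1)})^\Gamma$. The number of simple $H_{1,c}$-modules over the orbit of a point $b$ is the number of conjugacy classes of the stabiliser $\Gamma_b$.
\item Let $P$ be a prime of $H_{1,c}$ and $\pp=P\cap Z_c$. Then $P$ is localizable if and only if $\pp$ is in the Azumaya locus.
\item $Z(H_{1,c})$ is smooth if and only if $Z(B_{\wp(c)})$ is smooth.
\end{enumerate}
\end{cor}

Part (ii) shows that the six conditions of \cite[Theorem 3.4]{BC} are equivalent. It answers Question G of \cite{BC} in the local form needed there: a localizable $P$ is generated by $\pp$ after localizing at $\pp$. Part (iii) reduces Question D of \cite{BC} to $t=0$ for every $\Gamma$.

\subsection{}\label{history}
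The model for Theorem \ref{main} is the work of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} on modular Lie algebras. Its analogue for symmetric groups is developed in \cite{BFG}. These theories rest on a symplectic resolution, which most groups $\Gamma$ lack. For general $\Gamma$, Etingof found the associated graded algebra of $Z(H_{1,c})$ \cite[Appendix]{BFG}, and Tikaradze \cite{Ti} found the PI-degree and proved that the smooth and Azumaya loci agree. For rational Cherednik algebras, Bellamy and Martino \cite{BM} determined the groups with generically smooth centre, and described the restricted blocks for $G(m,1,n)$ by Artin--Schreier expressions in the parameters. Balagovi\'c and Chen \cite{BaC} showed that, at generic parameters, simple characters in category $\OO$ are divisible by that of the restricted symmetric algebra. Part (iii) is a structural counterpart of their result.

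\subsection{}
After the preliminaries of \S\ref{back}, we show in \S\ref{shift} that the centre is periodic under $\Pi$. The idea that periodicity forces an Artin--Schreier description appears in the work of Etingof and Varchenko on $p$-curvature \cite{EV}. In \S\ref{cent} we split the Weyl algebra at $c=0$, as in \cite{BK}, and prove (i) by comparing two filtrations. Part (iii) is proved in \S\ref{nonres} by a rigidity argument in the style of Schlessinger \cite{Sch}. The remaining statements are deduced in \S\ref{arb}, and \S\ref{qn} lists what is left open. Only (iv) uses birational geometry, through Losev's Procesi sheaves \cite{Lo}.

\section{Definitions and background}\label{back}

\subsection{Graded deformations}\label{graded}
Put $\Lambda=S(V)*\Gamma$ and $Z_0=S(V^{(1)})^\Gamma$, and let $e\in k\Gamma$ be the symmetrising idempotent. We identify $V$ with $\Spec S(V)$. We use freely that $\gr H_{t,c}=\Lambda$ and that $H_{t,c}$ has finite global dimension \cite[\S2.2]{BC}. We also use Tikaradze's theorem \cite{Ti}: \emph{$H_{1,c}$ is Azumaya exactly over the smooth locus of its centre}.

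Let $R$ be a polynomial ring on generators of degree $2$. A \emph{graded deformation} of $\Lambda$ over $R$ is a graded $R$-algebra $\mathbf D$, free over $R$, together with an identification $\mathbf D/R_+\mathbf D=\Lambda$.

\begin{lem}
Such an algebra is defined by relations
\[
[u,v]=\kappa(u,v)-\sum_s c'(s)\omega_s(u,v)s,
\]
where $\kappa$ is an invariant alternating form with values in $R_2$, and $c'\in\cc\otimes R_2$.
\end{lem}

\begin{proof}
This is the argument of \cite[Theorem 1.3]{EG}. The algebras $\mathbf D$ and $\Lambda$ agree in degrees $0$ and $1$, and $[u,v]=\sum_g\kappa_g(u,v)g$ with $\kappa_g(u,v)\in R_2$. The Jacobi identity says that the cyclic sum of $\kappa_g(u,v)(gw-w)$ vanishes. For $g\ne1$ this forces $\kappa_g=0$, unless $g\in\mathcal S$ and $\kappa_g$ is a multiple of $\omega_g$. Invariance follows on conjugating by $\Gamma$. The ordered monomials are independent in $\mathbf D$, so there are no further relations.
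\end{proof}

\subsection{The centre in families}\label{flat}
From now on $R=k[t,c_1,\dots,c_r]$ and $\nn=R_+$. Let $\HH$ be the universal algebra $H_{t,c}$ over $R$, and $\ZZ$ its centre. The algebra $e\HH e$ is commutative modulo $t$. This is \cite[Theorem 1.6]{EG}, which holds over $k$ because $(V,\omega,\Gamma)$ lifts to the Witt vectors. The proofs of \cite[Theorems 3.2 and 3.3]{BC}, applied to the $\nn$-adic filtration, give
\[
\HH=\End_{e\HH e}(\HH e),\qquad \ZZ\cong Z(e\HH e),
\]
and the same statements hold modulo $t$. In particular, the centre of $\HH/t\HH$ is isomorphic to its spherical subalgebra. It is therefore free over $k[c]$, with special fibre $S(V)^\Gamma$.

The following is Etingof's theorem \cite[Appendix]{BFG} with parameters.

\begin{prop}
The algebra $\ZZ$ is free over $R$, and $\ZZ/\nn\ZZ=Z_0$. Its specialisation at $(1,c)$ is $Z(H_{1,c})$.
\end{prop}

\begin{proof}
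Put $\mathbf A=e\HH e$ and $\{a,b\}=[a,b]/t$. Modulo $\nn$ this is the usual bracket on $S(V)^\Gamma$, whose Poisson centre is $Z_0$. We show by induction on $m\ge1$ that each homogeneous $f\in Z_0$ has a homogeneous lift $\tilde f$ with $\{\tilde f,\mathbf A\}\subset\nn^m\mathbf A$.

Given such a lift, $\{\tilde f,-\}$ induces a Poisson derivation of $S(V)^\Gamma$ with coefficients in $\nn^m/\nn^{m+1}$. As $V\to V/\Gamma$ is \'etale in codimension one, Poisson derivations correspond to invariant closed $1$-forms on $V$. Passing to cohomology and applying the Cartier isomorphism gives
\[
o(f)\in\Omega^1_{S(V^{(1)})}\otimes\nn^m/\nn^{m+1}.
\]
The lift can be improved if $o(f)=0$. By subtracting leading terms, one sees that two lifts differ by an element of $\nn^m\mathbf A$ plus an $\nn$-linear combination of lifts of the same kind. So $o(f)$ depends only on $f$, and $o$ is a derivation whose components have degree $-2m$. It extends to $S(V^{(1)})$. Since $\Omega^1_{S(V^{(1)})}$ is zero in degrees below $p$, we get $o=0$.

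Thus $f$ has a central lift. The leading term of any central element is Poisson central, so the lifts of a basis of $Z_0$ form a basis of the centre, both over $R$ and at $(1,c)$.
\end{proof}

\subsection{Slices and tangent cones}\label{slice}
For $b\in V$, let $\widehat\Lambda_b$ be the completion of $\Lambda$ at the orbit of $b$. It is Morita equivalent to its corner $k[[V]]_b*\Gamma_b$, which is cut out by the idempotent $f_b$ supported at $b$. We need only the first-order form of Losev's theorem on completions \cite{Lo2}, which is elementary.

\begin{lem}
Let $\mathbf D$ be as in Lemma \ref{graded}. Modulo $R_+^2$, the corresponding corner of $\widehat{\mathbf D}_b$ is the completion at $b$ of the algebra with group $\Gamma_b$ and relations
\[
[u,v]=\kappa(u,v)-\sum_{s\in\mathcal S\cap\Gamma_b}c'(s)\omega_s(u,v)s.
\]
\end{lem}

\begin{proof}
Lift $f_b$ to a $\Gamma_b$-invariant idempotent $f$. Then $fu(1-f)$, $(1-f)uf$ and, for $s\notin\Gamma_b$, $fsf$ vanish modulo $R_+$. Hence the elements $fuf$ and $gf$, for $u\in V$ and $g\in\Gamma_b$, satisfy these relations modulo $R_+^2$. The resulting map of flat deformations is an isomorphism modulo $R_+$.
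\end{proof}

Now let $W$ be a symplectic representation of a group $G$ of order prime to $p$. Let $D$ be a complete flat deformation of $k[[W]]*G$ over $k[[c_1,\dots,c_r]]$. Lift $kG$ to $D$, and lift $W$ equivariantly. Give $G$, $W$ and the $c_i$ the weights $0$, $1$ and $2$. Let $\GG^j$ be the closed span of the ordered monomials of weight at least $j$. Since $[W,W]\subset(c)D$, this filtration is multiplicative. Its associated graded algebra, the \emph{tangent cone} of $D$, is a graded deformation of $S(W)*G$. Its relations are obtained by computing $[W,W]$ modulo $(c)^2+(c)W$.

\section{Shifting the parameter}\label{shift}

\subsection{Kleinian subgroups}\label{klein}
A \emph{Kleinian subgroup} is the pointwise stabiliser $G$ of $V^s$ for some $s\in\mathcal S$. We then have $V=V'\oplus V^G$ with $\dim V'=2$ and $G\subset\mathrm{SL}(V')$. The sets $G\setminus\{1\}$ partition $\mathcal S$. Let $N$ be the normaliser of $G$. An element of $\cc$ amounts to an $N$-invariant function on $G\setminus\{1\}$ for each conjugacy class of Kleinian subgroups.

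Let $K(G)$ be the Grothendieck group of $kG$-modules, and let $\delta$ be the class of the regular module. If $\Gamma_b=G$, then $K(G)$ is also the Grothendieck group of finite length $\widehat\Lambda_b$-modules. Put
\[
\lambda=t-\sum_{s\in G\setminus\{1\}}c(s)s,
\]
and write $\lambda(M)$ for its trace on $M\in K(G)$. Note that $\lambda(\delta)=t|G|$.

\subsection{The effect of tilting}\label{tilt}
Let $\HH'$ be a graded deformation of $\Lambda$ over $R$. Let $T$ be a two-sided tilting complex over $\widehat\Lambda_b$ on which the two actions of the centre agree. Say that $\HH'$ is \emph{tilted at $b$ by $T$} if $T$ lifts to a bounded complex of $(\widehat\HH_b/\nn^2,\widehat\HH'_b/\nn^2)$-bimodules which are flat over $R/\nn^2$.

\begin{lem}
Suppose that $\HH'$ is tilted by $\widehat\Lambda_b$ at some $b$ with trivial stabiliser. Suppose that, for each Kleinian subgroup $G$, it is tilted at some $b$ with $\Gamma_b=G$ by a complex which acts on $K(G)$ by
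\[
\Phi(M)=M+\varphi_G(M)\delta,\qquad\text{where }\varphi_G(\delta)=0.
\]
Then $\HH'=H_{t,c+t\theta}$, where $\theta\in\Pi$ is given by
\begin{equation}\label{theta}
\theta(s)=-\sum_{\sigma\in\mathrm{Irr}\,G}\varphi_G(\sigma)\chi_\sigma(s^{-1})\qquad(s\in G\setminus\{1\}).
\end{equation}
\end{lem}

\begin{proof}
Let $(\kappa,c')$ be the parameters of $\HH'$. At the point with trivial stabiliser, the two first-order deformations are isomorphic. Comparing commutators in Lemma \ref{slice} gives $\kappa=t\omega$.

Fix $G$ and $b$, and define $\lambda'$ from $(t,c')$. Choose a point $(t,c)\in k\oplus\cc$, and specialise along the corresponding map $R/\nn^2\to k[\eps]/(\eps^2)$. Take symplectic bases $x,y$ of $V'$ and $x_i,y_i$ $(i<n)$ of $V^G$, the latter translated so as to vanish at $b$. By Lemma \ref{slice}, the two corner algebras have the relations $[x,y]=\eps\lambda$ and $[x,y]=\eps\lambda'$ respectively. In both, $[x_i,y_j]=\eps t\delta_{ij}$.

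Suppose that $\lambda'(\sigma)=0$ for a simple $kG$-module $\sigma$. Put $K=k[[y_1,\dots,y_{n-1}]][\eps]/(\eps^2)$. Then $\sigma\otimes K$ is a module for the second corner, with $x,y$ acting as zero and $x_i$ as $\eps t\,\partial/\partial y_i$. Tensoring with the lift of $T$ gives a complex $C$ of modules for the first corner. Modulo $\eps$, the functor is linear over the centre, which contains the $y_i$. So the reduction of $C$ is perfect over $K/\eps K$, and its derived fibre at the origin has class $\Phi(\sigma)$. Hence $C$ is perfect over $K$. The supertrace over $K$ of $[x,y]=\eps\lambda$ on $C$ is zero, so $\lambda(\Phi\sigma)=0$.

Now regard $\lambda'(\sigma)$ and $\lambda(\Phi\sigma)=\lambda(\sigma)+\varphi_G(\sigma)|G|t$ as linear forms in $(t,c)$. The second is non-zero even at $t=0$, since the sum of an $N$-orbit of irreducible characters is not a multiple of the regular character. It vanishes on the kernel of the first, so
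\[
\lambda'(\sigma)=a_\sigma\lambda(\Phi\sigma),\qquad a_\sigma\in k^\times.
\]
Setting $t=0$ shows that $a_\sigma$ is constant on $N$-orbits. Multiply by $\dim\sigma$ and sum over $\sigma$; the left side becomes $t|G|$. Setting $t=0$ again shows that $\sum a_\sigma\dim(\sigma)\chi_\sigma$ vanishes off the identity, so $a_\sigma$ is independent of $\sigma$. The coefficient of $t$ then gives $a_\sigma=1$. Formula (\ref{theta}) follows by orthogonality, and it visibly satisfies $\theta(s^p)=\theta(s)^p$.
\end{proof}

\subsection{Periodicity}\label{period}
The algebra $\Lambda'=S(V')*G$ is Morita equivalent to the preprojective algebra of the McKay graph of $G$ \cite{CBH}. The affine Weyl group of this graph acts on $K(G)$, preserving the Cartan form $(\,,)$. Let $I_\sigma\subset\Lambda'$ be the annihilator of the simple module $\sigma$, on which $V'$ acts as zero. We use the following results of \cite{IR,BIRS}; see also \cite[\S2]{SY}.

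\emph{For a reduced expression $w=s_{\sigma_1}\cdots s_{\sigma_m}$, the ideal $I_w=I_{\sigma_1}\cdots I_{\sigma_m}$ depends only on $w$ and has finite codimension. It is a tilting module on both sides, with endomorphism ring $\Lambda'$, and $I_w\otimes^{\mathbf L}-$ acts on $K(G)$ as $w$.}

\begin{prop}
The group $\Pi$ acts on $\ZZ$ by graded automorphisms $\tau_\theta$ which cover the translations $(t,c)\mapsto(t,c+t\theta)$ and are trivial modulo $t$. The automorphism $\tau_\theta$ is the only graded lift of this translation which is trivial modulo $\nn$.
\end{prop}

\begin{proof}
{\bf Step 1:} \emph{Uniqueness.} Consider a graded automorphism of $\ZZ$ over $R$, or of $\ZZ/t\ZZ$ over $k[c]$, which is trivial modulo $\nn$. If it were non-trivial, its leading term would give a non-zero derivation of $Z_0$, hence of $S(V^{(1)})$, of negative even degree. But the only negative degree of such a derivation is $-p$. So it suffices to construct $\tau_\theta$, trivial modulo $\nn$, for $\theta$ in a generating set of $\Pi$.

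{\bf Step 2:} \emph{An ideal of $\Lambda$.} Fix $G$ and an $N$-invariant $\beta\in K(G)$. The translation $w(M)=M-(\beta,M)\delta$ lies in the affine Weyl group and commutes with $N$. So $I_w$ is $N$-stable. Let $I\subset\Lambda$ be the annihilator of the module induced from $(S(V)*N)/(I_w)$.

Let $U\subset\Spec Z_0$ be the open set of orbits whose stabiliser is trivial or Kleinian. If $\Gamma_b=G$, the corner of $\widehat I_b$ is the completion of $I_w\otimes S(V^G)$. At points of $U$ whose stabiliser is not conjugate to $G$, we have $\widehat I_b=\widehat\Lambda_b$. So on $U$ we have $\mathcal{E}nd_\Lambda(I)^{\mathrm{op}}=\Lambda$ and $\mathcal{E}xt^i_\Lambda(I,I)=0$ for $i>0$. The complement of $U$ has codimension at least $4$, and $\Lambda$ is a maximal Cohen--Macaulay $Z_0$-module. Therefore
\[
H^0(U,\Lambda)=\Lambda,\qquad H^1(U,\Lambda)=H^2(U,\Lambda)=0.
\]

{\bf Step 3:} \emph{Lifting.} By Proposition \ref{flat}, each $\HH/\nn^m\HH$ defines a sheaf of algebras on the space $U$. We lift $I|_U$, inductively in $m$, to a graded sheaf of modules which is flat over $R/\nn^m$. On homogeneous principal open sets, lifts exist and are unique up to isomorphism, because $\Ext^2$ and $\Ext^1$ vanish. The obstruction to gluing lies in $H^2(U,\Lambda)\otimes\nn^m/\nn^{m+1}=0$.

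The opposite endomorphism sheaves of the lifts are flat deformations of $\Lambda|_U$. Since $H^1(U,\Lambda)=0$, their global sections have as graded limit a graded deformation $\HH'$ of $\Lambda$. By Lemma \ref{tilt}, $\HH'=H_{t,c+t\theta}$, where
\[
\theta(s)=(2-\tr_{V'}s)\,\chi_\beta(s^{-1})\qquad(s\in G\setminus\{1\})
\]
and $\theta$ vanishes outside the conjugates of $G$. The action of $\ZZ$ on the lifts gives a graded $R$-algebra map $\ZZ\to Z(\HH')$. It is the identity modulo $\nn$, hence an isomorphism. This gives $\tau_\theta$.

Finally, $\tr_{V'}s\ne2$, and the $\chi_\beta$ span the $N$-invariant functions on $G$. So, as $G$ and $\beta$ vary, these elements $\theta$ span $\cc$ over $k$. They therefore generate $\Pi$.
\end{proof}

\subsection{Descent}\label{descent}
Choose a homogeneous basis $\{f\}$ of $Z_0$, and let $d(f)$ be the degree of $f$ as a polynomial in $V^{(1)}$. Put $H=\HH/(t-1)$, $Z=\ZZ/(t-1)$ and $q_i=c_i^p-c_i$. Thus the $q_i$ are the coordinates of $q=c^{[p]}-c$.

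\begin{cor}
There are $\Pi$-invariant elements $z_f\in Z$, of filtration degree $p\,d(f)$ and with symbol $f$, which form a basis of $Z$ over $k[c]$. Their $k[q]$-span $Z'$ is a subalgebra, and the spaces
\[
\mathcal F_j=\mathrm{span}\{q^\alpha z_f:2|\alpha|+d(f)\le j\}
\]
form a multiplicative filtration of $Z'$.
\end{cor}

\begin{proof}
Let $\tau_1,\dots,\tau_r$ correspond to the chosen basis of $\Pi$. By Proposition \ref{period}, the operators $\partial_i=(\tau_i-1)/t$ are defined on $\ZZ$. They commute, have degree $-2$, and satisfy $\partial_i^p=0$. Modulo $t$ they are derivations with $\partial_ic_j=\delta_{ij}$. So, if $z$ is a homogeneous lift of $f$, then
\[
z_f=(-1)^r\partial_1^{p-1}\cdots\partial_r^{p-1}(c_1^{p-1}\cdots c_r^{p-1}z)
\]
is an invariant lift of the same degree. The structure constants of this basis are homogeneous elements of $R^\Pi=k[t,\,c_i^p-t^{p-1}c_i]$, and each $c_i^p-t^{p-1}c_i$ has degree $2p$. Now set $t=1$.
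\end{proof}

\section{The centre}\label{cent}

\subsection{Removing the Weyl algebra}\label{weyl}
We have $H/(c)=A*\Gamma$ and $Z(A)=S(V^{(1)})$, so $Z/(c)=Z_0$. Let $o\in\Spec Z$ be the origin of this fibre, and let $\widehat H_o$ be the completion there. The completion $\widehat A$ is Azumaya, with residue algebra $\End_k(L)$. Since $\End_k(L)$ is separable and $|\Gamma|$ is invertible, $\End_k(L)$ lifts $\Gamma$-equivariantly to $\widehat A$, and then to $\widehat H_o$. Let $D$ be its centraliser. Then
\begin{equation}\label{split}
\widehat H_o=\End_k(L)\otimes D,
\end{equation}
and the elements $\rho(g)^{-1}g$ form a copy of $\Gamma$ in $D$. The algebra $D$ is a flat deformation of $k[[V^{(1)}]]*\Gamma$ over $k[[c]]$.

\begin{lem}
The tangent cone of $D$ is the algebra $B_{-\nu c}$ over $k[c]$.
\end{lem}

\begin{proof}
The elements $u^p\in H$ lie in $D$ modulo $(c)$. So the relations of the tangent cone are found by computing $[u^p,v^p]$ in $H$ modulo $(c)^2+(c)V^{(1)}$. The result is $\sum_s a_ss$, where $a_s\in\End_k(L)$ has coefficients linear in $c$. There is no term at the identity, because $\omega(u,v)$ contributes $p\,\omega(u,v)u^{p-1}=0$ to $[u^p,v]$. By (\ref{split}), $a_s\rho(s)$ is a scalar. It is the coefficient of $s$ in the relation of $\gr D$.

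Choose $x,y\in\mathrm{im}(1-s)$ with $\omega(x,y)=1$, $s(x)=\zeta x$ and $s(y)=\zeta^{-1}y$. To first order, the coefficient of $s$ in $[x^p,y]=\sum_i x^i[x,y]x^{p-1-i}$ is $-c(s)(\zeta-1)^{p-1}x^{p-1}$. Hence, for $u=x$ and $v=y$,
\[
a_s=-c(s)(\zeta-1)^{p-1}\sum_{j=0}^{p-1}\zeta^{-(p-1-j)}\,y^jx^{p-1}y^{p-1-j}.
\]
Both $a_s$ and $\rho(s)$ act only on the tensor factor $k[y]/(y^p)$ of $L$, where $x=d/dy$. The condition $\det\rho(s)=1$ gives $\rho(s)1=\zeta^{(p-1)/2}$. On the vector $1$, only the term $j=0$ survives, and $(p-1)!=-1$. Therefore
\[
a_s\rho(s)=c(s)(\zeta-1)^{p-1}\zeta^{-(p-1)/2}=c(s)(\zeta+\zeta^{-1}-2)^{(p-1)/2}=\nu(s)c(s).
\]
Now apply Lemma \ref{graded}.
\end{proof}

\subsection{Opposite filtrations}\label{opp}
The ring $Z'\subset D$ carries the ascending filtration $\mathcal F$ and the descending filtration $\GG$. Let $\BB$ be the algebra $B_{\nu q}$ over $k[q]$, graded with $V^{(1)}$ in degree $1$ and $q_i$ in degree $2$. The $\GG$-symbol of $q_i$ is $-c_i$, so Lemma \ref{weyl} says that $\gr D=\BB$.

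\begin{prop}
The spaces $Z'_j=\mathcal F_j\cap\GG^j$ define a grading of $Z'$, and taking symbols gives an isomorphism $Z'\cong Z(\BB)$ of graded $k[q]$-algebras.
\end{prop}

\begin{proof}
We modify each $z_f$ by an element of $\mathcal F_{d-1}$, where $d=d(f)$, so that $z_f\in\GG^d$ and $z_f\equiv f$ modulo $(c)$. We argue by induction on $d$.

Modulo $(c)$, the element $z_f$ is $f$ plus invariants of lower degree. So the congruence can be arranged by subtracting scalar multiples of earlier $z_h$. Suppose that $z_f\in\GG^j\setminus\GG^{j+1}$ with $j<d$. Its symbol is a central element of $\BB$ of degree $j$ which vanishes modulo $(q)$. By (\ref{flat}) and induction, this symbol is a combination of the symbols of elements $q^\alpha z_h$ with $\alpha\ne0$ and $2|\alpha|+d(h)=j$. Subtracting this combination increases $j$ and preserves the congruence. After finitely many steps, $z_f\in\GG^d$.

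The symbols of the $q^\alpha z_h$ now form a basis of $Z(\BB)$. Expand $z_fz_g$ in terms of the $q^\alpha z_h$. Each term satisfies $2|\alpha|+d(h)\le d(f)+d(g)$, because $\mathcal F$ is multiplicative. It satisfies the opposite inequality because $\GG$ is multiplicative. So equality holds, and the proposition follows.
\end{proof}

We have $Z=k[c]\otimes_{k[q]}Z'$. So $Z$ is also the centre of
\[
B=k[c]\otimes_{k[q]}\BB,
\]
which is the family of algebras $B_{\wp(c)}$. Specialising $c$ proves Theorem \ref{main}(i).

\section{Non-resonant parameters}\label{nonres}

\subsection{The Azumaya locus in families}\label{codim}
Put $\mathcal Z=\Spec Z$ and $\mathcal Z'=\Spec Z'$. Both are normal and Cohen--Macaulay, being deformations of $\Spec Z_0$. The map $\pi:\mathcal Z\to\mathcal Z'$ is finite and \'etale, and $\mathbb G_m$ acts on $\mathcal Z'$, contracting it to $\pi(o)$.

\begin{lem}
The algebras $\BB$ and $H$ are Azumaya outside closed subsets of codimension at least $3$ in $\mathcal Z'$ and $\mathcal Z$ respectively.
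\end{lem}

\begin{proof}
Let $\Sigma\subset\mathcal Z'$ be the support of $\BB/\BB e\BB$. Away from $\Sigma$, the algebra $\BB$ is Morita equivalent to $Z'$. So there it is Azumaya, and the fibres of $\mathcal Z'\to\Spec k[q]$ are smooth. By Tikaradze's theorem and flatness over $k[c]$, the algebra $H$ is Azumaya away from $\pi^{-1}(\Sigma)$. It remains to show that $\dim\Sigma\le2n+r-3$.

A component of larger dimension is a cone which meets $\{q=0\}$ in dimension at least $2n-2$. It therefore contains the orbit of a point $b$ with Kleinian stabiliser $G$. By Lemma \ref{slice}, the corner of $\widehat\BB_b$ has tangent cone $k[V^G]\otimes\BB_G$. Here $\BB_G$ is the two-dimensional algebra of $G$ at $t=0$, with parameter the restriction of $\nu q$, and we suppress Frobenius twists. The corner of the ideal generated by $e$ contains an element whose symbol is the symmetriser $e_G$. Comparing Hilbert functions gives
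\[
\dim_b\Sigma\le 2n-2+\mathrm{GKdim}\,\BB_G/(e_G).
\]
The algebra $\BB_G/(e_G)$ is finite over $k[q]$, by the graded Nakayama lemma. So it suffices to show that its fibre at a generic parameter $\gamma=\nu q$ is zero.

Let $M$ be a simple module for such a fibre, and let $d_\sigma$ be the multiplicity of $\sigma\in\mathrm{Irr}\,G$ in $M$. Let $e_\sigma\in kG$ be a primitive idempotent for $\sigma$. The algebra $e_\sigma\BB_Ge_\sigma$ acts faithfully on $e_\sigma\BB_Ge_G$, which has rank $\dim\sigma$ over the centre. So it satisfies the identities of matrices of that size, and $d_\sigma\le\dim\sigma$. Thus there are finitely many possibilities for $\chi_M$.

The trace of the defining relation gives $\sum_{s\ne1}\gamma(s)\chi_M(s)=0$. If this holds for generic $\gamma$, then the sum of the $N$-conjugates of $\chi_M$ is a $k$-multiple of the regular character. This multiple is zero, since $e_GM=0$. Hence $p$ divides $\sum_{\sigma\in J}d_\sigma$ for every $N$-orbit $J$.

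However, $\sum_{\sigma\in J}\dim\sigma<p$. Indeed, $N$ acts by automorphisms of the McKay graph fixing the trivial vertex. In types $A$ and $D$ the sum is at most $2$, except for an orbit of size $3$ in type $D_4$, which forces $p\ge5$. In types $E_6$ and $E_7$ it is at most $4$, and $p\ge5$. In type $E_8$ it is at most $6$, and $p\ge7$. So all $d_\sigma$ vanish, a contradiction.
\end{proof}

\subsection{Rigidity}\label{rigid}

\begin{lem}
Let $(E,\OO)$ be $(\BB,Z')$, or $(H,Z)$, or the completion of one of these at a closed point. Let $E_1,E_2$ be algebras over $\OO[h]/(h^{m+1})$, flat over $k[h]/(h^{m+1})$, which reduce to $E$. Then any isomorphism $E_1/h^m\cong E_2/h^m$ which is the identity on $E$ lifts to an isomorphism $E_1\cong E_2$.
\end{lem}

\begin{proof}
The $\OO$-modules $E$ and $E/\OO$ are maximal Cohen--Macaulay. Indeed, the graded families have special fibres $\Lambda$ and $\Lambda/Z_0$, or their analogues for $V^{(1)}$, and these are maximal Cohen--Macaulay over $Z_0$.

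On the Azumaya locus $W$, lifts exist locally. They form a torsor under the sheaf of $\OO$-linear derivations of $E$, which is $E/\OO$. By Lemma \ref{codim} and depth, $H^1(W,E/\OO)=0$ and $H^0(W,E_i)=E_i$. So a lift exists on $W$, and it extends.
\end{proof}

Any two lifts of $k\Gamma$ modulo the radical are conjugate. So the isomorphisms obtained from this lemma can be chosen to respect given embeddings of $\Gamma$.

\subsection{Proof of Theorem \ref{main}(iii)}\label{spread}
Put $E=\End_k(L)\otimes B$, with $\Gamma$ embedded diagonally. Call a closed point $x\in\mathcal Z$ \emph{good} if there is an isomorphism $\widehat H_x\cong\widehat E_x$ over $\widehat Z_x$ which respects $\Gamma$. By Artin approximation \cite{Ar}, such an isomorphism then exists on an \'etale neighbourhood of $x$. In particular, the good points form an open set. We must show that every point over a non-resonant parameter is good.

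{\bf Step 1:} \emph{The point $o$ is good.} Consider the Rees algebra $\mathcal R=\bigoplus_{j\in\mathbb Z}\GG^jh^{-j}$ of $D$, where $h$ has degree $-1$. By Proposition \ref{opp}, it is an algebra over $Z'[h]$, with $z\in Z'_j$ acting as $zh^{-j}$, and $\mathcal R/h\mathcal R=\BB$. Lemma \ref{rigid} gives compatible isomorphisms $\mathcal R/h^m\cong\BB[h]/h^m$. These may be taken graded, since the lifting problem at each step is affine-linear and homogeneous. In degree $0$ they read $D/\GG^m\cong\BB/\BB_{\ge m}$. So $D$ is the completion of $\BB$ at $\pi(o)$, and the claim follows from (\ref{split}).

{\bf Step 2:} \emph{A curve through $o$.} Let $x$ lie over a non-resonant parameter $c$. Choose the basis of $\Pi$ so that $c_1,\dots,c_m$ are independent over $\Fp$ and the other coordinates vanish. Non-resonance implies that the scalars $q_i=c_i^p-c_i$, for $i\le m$, are independent over $\Fp$. Let $Y$ be the curve of pairs $(u,c')\in\mathbb A^1\times\cc$ with
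\[
(c'_i)^p-c'_i=u^2q_i\quad(i\le m),\qquad c'_i=0\quad(i>m).
\]
It is \'etale over $\mathbb A^1$. It is connected by Artin--Schreier theory, since no non-zero multiple of $u^2$ has the form $g^p-g$ with $g\in k(u)$. The formula $\psi(u,c')=(c',u\cdot\pi(x))$ defines a morphism $\psi:Y\to\mathcal Z$ with $\psi(0,0)=o$ and $\psi(1,c)=x$. By Step 1, $\psi(y)$ is good for some $y$ in the connected curve $Y^\circ=\{u\ne0\}$.

{\bf Step 3:} \emph{Goodness is constant on $Y^\circ$.} Let $\OO$ be the completed local ring of $\mathcal Z'$ at $\pi(x)$. For $y\in Y^\circ$, scaling by $u(y)$ identifies $\widehat Z_{\psi(y)}$ with $\OO$. Write $H(y)$ and $E(y)$ for the resulting $\OO$-algebras, with their embeddings of $\Gamma$. As $\BB$ is graded, $E(y)$ is independent of $y$. It suffices to show that the isomorphism class of $H(y)$ is locally constant.

Let $\mathcal T\to Y^\circ\times\mathcal Z'$ be the pull-back of $\pi$ along $(y,z)\mapsto u(y)z$. Let $\mathcal T_0$ be its fibre over a point $y_0\in Y^\circ$. Form the fibre product of $\mathcal T$ and $\mathcal T_0$ over the factor $\mathcal Z'$. It carries two pull-backs of $H$. It also contains a copy of $Y^\circ$, lying over $\pi(x)$ and given by $(\psi(y),\psi(y_0))$. The completed local ring at $y_0$ is $\OO[[h]]$. Over this ring, the first pull-back is a flat deformation of $H(y_0)$ and the second is the trivial deformation. They are isomorphic by Lemma \ref{rigid}, and hence isomorphic on an \'etale neighbourhood. Restricting to the fibres over nearby points $y$ gives $H(y)\cong H(y_0)$.

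So $x$ is good, and specialising the parameter proves the theorem. \qed

\section{Arbitrary parameters}\label{arb}

\subsection{A Brauer class}\label{brauer}
Let $\mathcal Z^{\mathrm{nr}}\subset\mathcal Z$ be the affine open set lying over the non-resonant parameters.

\begin{prop}
There is an Azumaya algebra $\mathcal A$ on $\mathcal Z^{\mathrm{nr}}$ such that $H$ and $\mathcal A\otimes B$ are Morita equivalent over $\mathcal Z^{\mathrm{nr}}$.
\end{prop}

\begin{proof}
We first show that an automorphism of $E$ which fixes $\Gamma$ and the centre is locally inner. Work over a strictly henselian local ring $\OO$ of $\mathcal Z$. By (\ref{flat}), $E=\End_\OO(Q)$, where $Q=L\otimes P$ and $P=Be$ is reflexive of rank $|\Gamma|$. By the Skolem--Noether theorem, the automorphism is conjugation by an element $g$ defined over the fraction field. The lattice $gQ$ is reflexive and $E$-stable, so $gQ=(\mathfrak aQ)^{**}$ for a divisorial fractional ideal $\mathfrak a$.

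Since $g$ commutes with $e$, we get $eQ\cong(\mathfrak a\,eQ)^{**}$. The module $eQ$ has rank $p^n$, so taking determinants gives $p^n[\mathfrak a]=0$ in the class group. On the other hand, $Q=P^{\oplus p^n}$, so the Krull--Schmidt theorem gives $P\cong(\mathfrak aP)^{**}$ and hence $|\Gamma|[\mathfrak a]=0$. Thus $\mathfrak a$ is principal, and $g$ can be rescaled to a unit of $E$.

By (\ref{spread}), it follows that on $\mathcal Z^{\mathrm{nr}}$ the algebra $H$ is the twist of $E$ by an \'etale torsor under $E^\times/\mathbb G_m$. Its boundary class in $H^2(\mathcal Z^{\mathrm{nr}},\mathbb G_m)$ is torsion, because the determinant on $Q$ maps $E^\times$ to $\mathbb G_m$ and restricts to a non-zero power on scalars. By Gabber's theorem \cite{Ga}, every torsion class on an affine scheme comes from an Azumaya algebra. So there is a twisted vector bundle $\mathcal W$, of positive rank, whose twist cancels that of the local Morita bimodules. After tensoring with $\mathcal W$, these bimodules glue. They give the required equivalence, with $\mathcal A=\mathcal{E}nd(\mathcal W)$ or its opposite.
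\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}\label{count}
Fix $c$ and a prime $\pp$ of $Z_c$. Restrict all our families to the parameters $(1-\eps)c$, over $k[\eps]$. Let $\OO$ be the completion of the resulting centre at the prime $(\pp,\eps)$, and let $D$ be either $H\otimes_Z\OO$ or $B\otimes_Z\OO$.

The ring $D$ is semiperfect, so the rank of $K_0(D)$ is the number of primes over $\pp$. The ring $D/\eps D$ has finite global dimension, and hence so does $D$. The localization sequence therefore reads
\[
K_0(D/\eps D)\longrightarrow K_0(D)\longrightarrow K_0(D[\eps^{-1}])\longrightarrow0.
\]
The first group is generated by the modules $F/\eps F$ with $F$ projective over $D$. Such a module has class $[F]-[F]=0$ in $K_0(D)$. Hence $K_0(D)\cong K_0(D[\eps^{-1}])$.

Our line passes through $0$, so it lies in no resonant hyperplane. Consequently $\Spec\OO[\eps^{-1}]$ maps into $\mathcal Z^{\mathrm{nr}}$. By Proposition \ref{brauer}, it remains to see that $K_0(B')$ and $K_0(\mathcal A\otimes B')$ have the same rank, where $B'=B\otimes_Z\OO[\eps^{-1}]$. This is well known; compare \cite{TV}. Induction followed by restriction is multiplication by $[\mathcal A]\in K_0(\OO[\eps^{-1}])$. This class is a positive rank plus a nilpotent element, so induction is rationally injective. The opposite inequality of ranks follows by tensoring once more with $\mathcal A^{\mathrm{op}}$. \qed

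\subsection{Proof of Corollary \ref{main}}
Part (i) holds because $B_0=S(V^{(1)})*\Gamma$, and part (iii) is immediate. For (ii), Azumaya primes are localizable, and $P$ is localizable exactly when it is the only prime over $\pp$ \cite[Theorem 3.4]{BC}. Suppose that this holds. By Theorem \ref{main}(ii), the localization of $B_{\wp(c)}$ at $\pp$ has a unique maximal ideal. This ideal is the radical, so it does not contain $e$. The localization is therefore Morita equivalent to $(Z_c)_\pp$, which thus has finite global dimension. By Tikaradze's theorem, $\pp$ is in the Azumaya locus of $H_{1,c}$. \qed

\subsection{Proof of Theorem \ref{main}(iv)}\label{derived}
We begin over $\mathbb C$, and use the following results of Losev \cite{Lo}. Let $\varpi:X\to V/\Gamma$ be a $\mathbb Q$-factorial terminalization. Over the orbits with trivial or Kleinian stabiliser, it is the minimal resolution. Taking degrees on the exceptional curves there identifies $\mathrm{Pic}(X)\otimes\mathbb C$ with a space of dimension $r$ \cite[\S2.2]{Lo}. There is a $\mathbb C^\times$-equivariant \emph{Procesi sheaf} $\mathcal P$ on $X$, with $\mathcal P^\Gamma=\OO_X$, such that $\mathcal E=\mathcal{E}nd(\mathcal P)$ is maximal Cohen--Macaulay and $R\varpi_*\mathcal E=\Lambda$. Moreover
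\[
R\varpi_*:D^b(\mathrm{coh}\,\mathcal E)\longrightarrow D^b(\Lambda\text{-mod})
\]
is an equivalence. On the smooth locus of $X$, the sheaf $\mathcal P$ is a vector bundle whose fibres are regular representations.

For an equivariant line bundle $\mathcal L$, it follows that $T=R\varpi_*(\mathcal E\otimes\mathcal L)$ is a graded two-sided tilting complex over $\Lambda$. The two actions of the centre agree, and $T$ is locally isomorphic to $\Lambda$ over the free orbits. Let $\Gamma_b=G$ be Kleinian. Tensoring with $\mathcal L$ changes the class of a sheaf on $\varpi^{-1}(b)$ by a multiple of the class of a point. So $T$ acts on $K(G)$ by $M\mapsto M+\varphi_G(M)\delta$, where $\varphi_G$ records the degrees of $\mathcal L$ on the exceptional curves. We may therefore choose $r$ line bundles whose functions (\ref{theta}) form a basis of $\cc$.

These finitely many complexes and points, and the properties just listed, are defined over a finitely generated subring of $\mathbb C$. So they specialise to all sufficiently large characteristics, and there the $r$ functions $\theta$ form a basis of $\Pi$. Every pair $(V,\Gamma)$ over $k$ is the reduction of a complex pair, and there are finitely many complex pairs with given $n$ and $|\Gamma|$. This defines $p_0$.

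Now let $p>p_0$, and let $T$ be one of these complexes over $k$. We lift it as in \cite{Ri}. Since $\mathrm{Hom}(T,T[2])=0$, it lifts order by order to a bounded complex $\mathbf T$ of graded projective $\HH$-modules. By the graded Nakayama lemma, $\mathbf T$ is a tilting complex, and its opposite endomorphism ring $\HH'$ is a graded deformation of $\Lambda$. As both algebras are free over $R$, the complex $\mathbf T$ has a two-sided form, compatible with specialisation and with completion over the centre \cite{Ri2}. Lemma \ref{tilt} now gives $\HH'=H_{t,c+t\theta}$. The induced isomorphism of centres is graded and trivial modulo $\nn$. By Proposition \ref{period} it is the one given by $\tau_\theta$, so at $t=1$ it is the identity on $Z'$.

Specialise and compose these equivalences. We find that $\widehat H_{1,c}$ and $\widehat H_{1,c+\theta}$ are derived equivalent for every $\theta\in\Pi$, the completions being taken at the same point of $\mathcal Z'$. Choose an $\Fp$-linear map $\ell:k\to\Fp$ with $\ell(1)=1$, and let $\theta$ have coordinates $-\ell(c_i)$. All coordinates of $c+\theta$ lie in $\ker\ell$, so $c+\theta$ is not resonant. Since $\wp(c+\theta)=\wp(c)$, the result follows from Theorem \ref{main}(iii). \qed

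\section{Questions}\label{qn}

The bound $p_0$ comes from reduction modulo $p$, and our proof does not make it effective. Theorem \ref{main}(ii) shows that the numerical consequence of (iv) needs no such bound.

\medskip
\noindent{\bf Question A:} Does Theorem \ref{main}(iv) hold for every odd $p$ not dividing $|\Gamma|$?

\medskip
At non-resonant parameters, Theorem \ref{main}(iii) determines the simple modules from those at $t=0$. At resonant parameters we have counted them, but we have not found their dimensions.

\medskip
\noindent{\bf Question B:} For resonant $c$, which classes in the Grothendieck group of finite length $\widehat B_{\wp(c)}$-modules correspond to the simple $\widehat H_{1,c}$-modules under the equivalences of (\ref{derived})?

\end{document}
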